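\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Id{{\rm Id}}
\def\dv{\operatorname{div}}
\def\fa{\mathfrak a}
\def\cC{\mathcal C}
\def\cE{\mathcal E}

\begin{document}
\title[Strichartz estimates with rough radial dependence]
{Strichartz estimates for long range perturbations with rough radial dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation of an asymptotically flat metric on $\R^d$, with no assumption on trapped geodesics. We show that the local in time Strichartz estimates, endpoint included, hold without loss outside a large ball as soon as the perturbation decays in a scale invariant norm controlling $a>1$ radial and $b>2$ angular derivatives. Neither threshold can be lowered. In particular the metric need not be $C^2$, and its curvature may be unbounded at infinity. For smooth non trapping metrics in this class, no spatial cutoff is needed.
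\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $g$ be a Riemannian metric on $\R^d$, $d\geq2$, with inverse matrix $G=(g^{jk})$. We always assume that
\begin{equation}\label{ell}
G \text{ is Lipschitz on }\R^d,\qquad c\,\Id\leq G(x)\leq C\,\Id .
\end{equation}
When $g$ is flat, the solutions of $i\partial_tu+\Delta_gu=0$ satisfy
\begin{equation}\label{str}
\|e^{it\Delta_g}f\|_{L^p([-T,T];L^q(\R^d))}\leq C\|f\|_{L^2(\R^d)}
\end{equation}
(see \cite{KT}) for all admissible pairs, that is
\begin{equation}\label{adm}
\frac2p+\frac dq=\frac d2,\qquad p\geq2,\qquad (p,q)\neq(2,\infty).
\end{equation}
Trapped geodesics can destroy (\ref{str}). For smooth metrics with bounded derivatives, Burq, G\'erard and Tzvetkov \cite{BGT} obtained it with $\|f\|_{H^{1/p}}$ on the right, while no loss occurs in the non trapping settings of \cite{ST,RZ,HTW}. Bouclet and Tzvetkov \cite{BT} showed that, under the long range condition
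\begin{equation}\label{LR}
|\partial^\alpha(G(x)-\Id)|\leq C_\alpha\langle x\rangle^{-\rho-|\alpha|},\qquad \alpha\in\N^d,
\end{equation}
with $\rho>0$, the loss is confined to a ball: for some $R$,
\begin{equation}\label{ext}
\|e^{it\Delta_g}f\|_{L^p([-T,T];L^q(|x|\geq R))}\leq C\|f\|_{L^2(\R^d)} .
\end{equation}
Using the parametrix of Tataru \cite{Ta}, Marzuola, Metcalfe and Tataru \cite{MMT} then reduced (\ref{LR}) to $|\alpha|\leq2$, and replaced $\langle x\rangle^{-\rho}$ by any rate which is summable over dyadic annuli. Global in time versions are studied in \cite{Ta,MMT,BM}.

These results on long range metrics use two derivatives in every direction, and they require the curvature to be $O(|x|^{-2})$. This is a natural barrier. Below $C^2$ there are counterexamples \cite{SS1,SmT}, and the known estimates for general Lipschitz metrics lose derivatives \cite{An,BSS1}. The lossless Schr\"odinger estimates that we know of for such rough coefficients concern dimension one \cite{BP}, or diagonal coefficients with separated variables \cite{FS}.

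Our purpose is to show that second derivatives are only needed along the spheres $|x|=r$. For $a,b>0$ and $j\in\Z$, set
\begin{multline*}
\varepsilon_j=\sup_{\theta\in\mathbb S^{d-1}}\big\|r\mapsto G(2^jr\theta)-\Id\big\|_{C^a([1/2,2])}\\
+\sup_{1/2\leq r\leq2}\big\|\theta\mapsto G(2^jr\theta)-\Id\big\|_{C^b(\mathbb S^{d-1})},
\end{multline*}
where $C^a$ and $C^b$ are the H\"older spaces. We replace (\ref{LR}) by
\begin{equation}\label{H}
\sum_{j\geq j_0}\varepsilon_j<\infty\quad\text{for some }j_0 .
\end{equation}

\begin{theorem}\label{thm1}
Assume (\ref{ell}), and (\ref{H}) for some $a>1$ and $b>2$. Then one can find $R>0$ such that (\ref{ext}) holds for all $T>0$ and all pairs (\ref{adm}), with $C$ independent of $f$.
\end{theorem}

\begin{remark}
Write $r=|x|$, and let $\Omega^k$ stand for any product of $k$ rotation fields $x_i\partial_j-x_j\partial_i$. By interpolation, Theorem \ref{thm1} applies when
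$$
|G-\Id|+|r\partial_rG|+|\Omega^2G|\leq C\langle x\rangle^{-\rho}
$$
and the derivatives of $G$ up to order three grow at most polynomially. This includes (\ref{LR}). It also includes $G=(1+r^{-k-\rho}\sin r^k)\Id$ near infinity, for every $k>0$. For $k>2+\rho$ the curvature of this metric is unbounded, so no change of coordinates brings it within the scope of \cite{BT,MMT}. For rotationally symmetric metrics, only the radial $C^a$ norm matters.
\end{remark}

The other two linear estimates of \cite[Theorems 1 and 2]{BT} extend as well.

\begin{theorem}\label{thm2}
Let $g$ be as in Theorem \ref{thm1} and $C^\infty$, with no further bound on its derivatives. For all $R,T>0$ and all pairs (\ref{adm}),
\begin{equation}\label{int}
\|e^{it\Delta_g}f\|_{L^p([-T,T];L^q(|x|\leq R))}\leq C\|f\|_{H^{1/p}(\R^d)} .
\end{equation}
If every geodesic of $g$ escapes to infinity, then (\ref{str}) holds.
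\end{theorem}

Our last result says that the exponents $1$ and $2$ are the right ones.

\begin{theorem}\label{thm3}
Let $a,b>0$, with $a<1$ or $b<2$. There is a $C^\infty$ metric satisfying (\ref{ell}), with $\varepsilon_j=O(2^{-Nj})$ for every $N$, for which (\ref{ext}) fails for all $R,T>0$ and all pairs (\ref{adm}) with $q>2$.
\end{theorem}

\begin{remark}
We do not decide the borderline cases $a=1$ and $b=2$. In particular Theorem \ref{thm1} does not contain the $C^2$ result of \cite{MMT}, which sits at $a=b=2$. All our estimates are local in time.
\end{remark}

Here is the idea of the proof of Theorem \ref{thm1}. Far from the origin, a geodesic is tangent to at most one sphere. On each side of that point it crosses the spheres transversally, so a radial derivative can be traded for a derivative along the geodesic. As a result an outgoing ray has no conjugate points, however large the curvature is (Lemma \ref{jacobi}).

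At frequency $\lambda$, we split phase space into blocks on which $|x|$ and the radial momentum $x\cdot G\xi$ vary by a factor $\lambda^\kappa$, with $\kappa$ small. In finite time only $|x|\leq\lambda^3$ matters, so the number of blocks is {\it bounded}. In each block we regularize the metric, and build a WKB solution whose leading term is estimated sharply and whose corrections gain a power of $\lambda$. A smoothing estimate, which measures the time spent in a block, allows us to return to the true metric.

Several ingredients come from earlier work. The symmetry argument reducing $TT^*$ to one direction of time is from \cite{BT}. Summing short time estimates by means of local smoothing goes back to \cite{ST}. Decomposing according to the angle with a hypersurface, with a regularization and a time scale depending on that angle, is the method of \cite{SS2,BSS2} for manifolds with boundary. Refined smoothing for glancing waves outside a convex obstacle appears in \cite{Bl}. Our version combines Mourre's method \cite{Mo,ABG} with an exterior multiplier as in \cite{MMT}. Writing a curvature term as a derivative along rays is familiar from quasilinear wave equations \cite{KR}.

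Section 2 contains preliminary reductions. The smoothing estimate is proved in Section 3, and the parametrix is built in Section 4. Sections 5, 6 and 7 give the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

{\bf Notation.} We write $x=r\theta$, $s=\log r$, $\partial_s=x\cdot\nabla$ and $D=-i\nabla$. The norm of $L^2(dx)$ and the associated operator norm are denoted by $\|\cdot\|$. We set $m=(\det G)^{-1/2}$ and $P=-\Delta_g=-m^{-1}\dv(mG\nabla)$, which is self adjoint on $L^2(m\,dx)$ with domain $H^2$. We fix a real even $\varphi\in C_0^\infty(]-2,2[)$ equal to $1$ on $[-1,1]$. We also fix a smooth nondecreasing $\chi=\chi(r)$, equal to $0$ for $r\leq1/2$ and to $1$ for $r\geq1$, such that $\sqrt{\chi\chi'}$ is smooth.

\section{Regularization and frequency localization}
Until the end of Section 6 we work under the assumptions of Theorem \ref{thm1}. We may take $a=1+\gamma$ and $b=2+\delta$, with $0<\delta<1$ and $\gamma=\delta/2$.

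Call a symmetric matrix field {\it small} if it equals $\Id$ for $r\leq1/8$ and $\sum_{j\in\Z}\varepsilon_j\leq\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(d,\delta)$ is a sufficiently small constant. Put
$$
G^R=\Id+\chi(4r/R)(G-\Id),
$$
which equals $G$ for $r\geq R/4$. After a dilation, we can assume that $G^R(R\,\cdot)$ is small for every $R\geq1$. By the group property, it is enough to consider $t\in[0,1]$.

For a small field, let $\varepsilon(r)=\sum_j\min(2^{-j}r,2^j/r)\varepsilon_j$. Then $\varepsilon(r)\sim\varepsilon(r')$ for $r\sim r'$, and
\begin{equation}\label{dini}
\sup\varepsilon+\int_0^\infty\varepsilon(r)\frac{dr}r\lesssim\varepsilon_0 .
\end{equation}
We regularize at scale $\ell^2$ in $s$ and at scale $\ell$ in $\theta$.

\begin{lemma}\label{reg}
Let $G$ be small. For dyadic $\ell\leq1$ there are smooth symmetric fields $G_\ell$, equal to $\Id$ for $r\leq1/16$, such that
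\begin{equation}\label{Gl}
|G-G_\ell|\lesssim\ell^{2+\delta},\qquad
|\partial_s^j\Omega^k(G_\ell-\Id)|\lesssim\varepsilon(r)\max(1,\ell^{2+\delta-2j-k}).
\end{equation}
The function $c=r\nabla G$ is $O(\varepsilon_0)$ and satisfies
\begin{equation}\label{hol}
|c(x)-c(x')|\lesssim\big(|x-x'|/\langle x\rangle\big)^\gamma .
\end{equation}
For $|y|\geq1$, let ${\rm d}_y=\min(1,|s-s(y)|^{1/2}+|\theta-\theta(y)|)$. Then $G_\ell=G_{\rm reg}+G_{\rm rem}$, where $|\nabla^k(G_{\rm reg}-\Id)|\lesssim\varepsilon(r)r^{-k}$ for all $k$, and
\begin{equation}\label{rem}
|\partial_s^j\Omega^kG_{\rm rem}|\lesssim\varepsilon(r)\,{\rm d}_y^{2+\delta-2j-k},\qquad 2j+k\leq2 .
\end{equation}
\end{lemma}
\begin{proof}
A partition of unity in $(s,\theta)$ splits $G-\Id$ into functions $h(s,z)$ supported in charts of unit size. Let $h_\ell=h*\varrho_\ell$, where $\varrho_\ell=\ell^{-d-1}\varrho'(s/\ell^2)\varrho''(z/\ell)$. Here $\varrho'$ and $\varrho''$ are smooth, with small supports, integral one, and vanishing moments of orders one and two. Convolving in one variable at a time gives $|h-h_\ell|\lesssim\varepsilon\ell^{2+\delta}$. Since
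$$
h_\ell-h_{2\ell}=(h-h_{2\ell})*\varrho_\ell-(h-h_\ell)*\varrho_{2\ell},
$$
we obtain, for all $j$ and $k$,
$$
|\partial_s^j\Omega^k(G_\ell-G_{2\ell})|\lesssim\varepsilon(r)\ell^{2+\delta-2j-k}.
$$
The field $G_1-\Id$ obeys these bounds with $\ell=1$. Summation gives (\ref{Gl}) and the assertions on $r\nabla G$.

In a chart near $y$, let $G_{\rm reg}-\Id$ be a cutoff times the Taylor polynomial of $G_\ell-\Id$ at $y$, with the terms $2j+k\leq2$. The dyadic piece of scale $\ell'$ contributes to the left side of (\ref{rem}) at most $C\varepsilon\ell'^{\,\delta-1}{\rm d}_y^{3-2j-k}$ if $\ell'\geq{\rm d}_y$, by Taylor's formula. It contributes at most $C\varepsilon\ell'^{\,\delta}{\rm d}_y^{2-2j-k}$ if $\ell'<{\rm d}_y$. These bounds sum to (\ref{rem}).
\end{proof}

For $\lambda=1,2,4,\dots$, let $\cE_\lambda$ be the range of $1_{[\lambda^2,4\lambda^2[}(P+1)$.

\begin{lemma}\label{LP}
(i) There is a real radial $\psi\in C_0^\infty(\R^d\setminus0)$ such that $S=\psi(D/\lambda)$ satisfies, for large $\lambda$,
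$$
\|(1-S)(cf)\|_{H^1}\lesssim\|c\|_{W^{1,\infty}}\|f\|,\qquad f\in\cE_\lambda .
$$
(ii) Let $\phi$ be smooth and bounded with its derivatives, let $(p,q)$ be admissible and $0\leq s_0\leq1/2$. Suppose that $\|\phi e^{-itP}f\|_{L^p([0,1];L^q)}\lesssim\lambda^{s_0}\|f\|$ for $f\in\cE_\lambda$ and large $\lambda$. Then this norm is $\lesssim\|f\|_{H^{s_0}}$ for all $f$.
\end{lemma}
\begin{proof}
Let $\Pi_\nu$, $\nu\geq1$ dyadic, be the Fourier Littlewood--Paley pieces. Since $G$ is Lipschitz, the Schur lemma shows that $[P,\Pi_\nu\phi]$ is uniformly bounded from $H^1$ to $L^2$. Hence the norm $n$ of $\Pi_\nu\phi$ on $\cE_\lambda$ satisfies
$$
\max(\nu,\lambda)^2n\leq C\min(\nu,\lambda)^2n+C_\phi\lambda .
$$
Thus $\nu n\lesssim\min(\nu/\lambda,\lambda/\nu)$ unless $\nu\sim\lambda$. This gives (i) for $c=1$, and in general because $[c,S]$ maps $L^2$ to $H^1$.

For (ii), use $\|v\|_{L^pL^q}^2\lesssim\sum_\nu\|\Pi_\nu v\|^2_{L^pL^q}$ and decompose $f$ along the spaces $\cE_\lambda$. The hypothesis handles $\nu\sim\lambda$ large. The other terms are summable by the above bound and the Bernstein inequality $\|\Pi_\nu v\|_{L^q}\lesssim\nu^{2/p}\|\Pi_\nu v\|$.
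\end{proof}

\section{A smoothing estimate for nearly tangential waves}
Let $\lambda$ be large. A tilde will denote convolution with $\lambda^d\varrho(\lambda\,\cdot)$, where $\varrho\in C_0^\infty(\R^d)$ is even, nonnegative and of integral one. Set $X(x)=G^1(x)x$. Then
\begin{equation}\label{X}
|X-\tilde X|\lesssim\lambda^{-1},\quad \nabla\tilde X=\Id+O(\varepsilon_0),\quad |\nabla^k\tilde X|\lesssim\varepsilon_0\lambda^{k-1}\quad(k\geq2).
\end{equation}
The radial momentum is the self adjoint operator
$$
A=-i\big(\tilde X\cdot\nabla+\tfrac12\dv\tilde X\big).
$$
If $\Psi_\sigma$ is the flow of $\tilde X$ and $J_\sigma$ its Jacobian, then $e^{i\sigma A}h=J_\sigma^{1/2}h\circ\Psi_\sigma$. This section proves that an exterior wave spends a time $O(\mu\lambda^{-2})$ in the region $|A|\leq\mu$.

\begin{proposition}\label{smooth}
For $\mu\geq\lambda^{2/3}$ and $f\in\cE_\lambda$,
$$
\int_{-3}^3\big\|(1+iA/\mu)^{-1}\chi e^{-itP}f\big\|^2dt\lesssim\mu\lambda^{-2}\|f\|^2 .
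$$
\end{proposition}

For a bounded operator $Z$, put $Z(\sigma)=e^{-i\sigma A}Ze^{i\sigma A}$ and $Z'=i[Z,A]$. Define
$$
|||Z|||=\|Z\|+\|Z'\|+\sup_{\sigma\neq0}|\sigma|^{-\gamma}\|Z'(\sigma)-Z'\|,
$$
and let $F(z)=\int_0^z\varphi^2$.

\begin{lemma}\label{comm}
(i) If $\Theta:\R\to\R$ is Lipschitz, $\|[Z,\Theta(A)]\|\lesssim\|\Theta'\|_{L^\infty}|||Z|||$.

(ii) If $\mu\geq1$ and $w=\varphi(A/\mu)v$, then
$$
\big|\langle i[Z,F(A/\mu)]v,v\rangle-\mu^{-1}\langle Z'w,w\rangle\big|
\lesssim|||Z|||\sum_{\nu\in2^\N\mu}\nu^{-1-\gamma}\|1_{|A|\leq4\nu}v\|^2 .
$$
\end{lemma}
\begin{proof}
Assume $|||Z|||=1$. Let $Z_\nu=\int\nu k(\nu\sigma)Z(\sigma)d\sigma$, where $k$ has Fourier transform $\varphi(2\,\cdot)$. Then $Z_\nu$ moves the spectral support for $A$ by at most $\nu$, and
$$
\|Z-Z_\nu\|\lesssim\nu^{-1-\gamma},\qquad\|Z'-Z'_\nu\|\lesssim\nu^{-\gamma},\qquad\|Z_\nu''\|\lesssim\nu^{1-\gamma}.
$$
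Cutting the spectrum of $A$ into intervals of length $\nu$, we get $\|[Z_{2\nu}-Z_\nu,\Theta(A)]\|\lesssim\nu^{-\gamma}\|\Theta'\|_{L^\infty}$. We treat $Z_1$ in the same way, and (i) follows.

The function $F$ is constant on each side of $[-2,2]$. So for $\nu\geq\mu$ the commutator $[Z_{2\nu}-Z_\nu,F(A/\mu)]$ is unchanged when multiplied on both sides by $1_{|A|\leq4\nu}$. Its norm is $O(\nu^{-1-\gamma})$. The remaining operator
$$
i[Z_\mu,F(A/\mu)]-\mu^{-1}\varphi(A/\mu)Z'\varphi(A/\mu)
$$
is localized in the same sense to $|A|\leq4\mu$. Since $[Z_\mu,e^{i\sigma A}]=\sigma Z_\mu'e^{i\sigma A}+O(\sigma^2\|Z_\mu''\|)$, Fourier inversion bounds its norm by $C\mu^{-2}\|Z''_\mu\|+C\mu^{-1}\|Z'-Z'_\mu\|\lesssim\mu^{-1-\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Split $f$ into pieces with spectrum in unit intervals, and use the Plancherel theorem in $t$. We see that it suffices to prove
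\begin{equation}\label{M}
\mathcal M:=\sup_{\mu\geq\lambda^{2/3}}\frac E\mu\|1_{|A|\leq\mu}v\|^2\lesssim1,\qquad v=\chi u,
\end{equation}
when $u=1_{[E,E+1]}(P)u$, $\|u\|=1$ and $E\sim\lambda^2$. Note that $\mathcal M$ is finite.

Let $m_1=(\det G^1)^{-1/2}$ and $Q=m_1G^1$. On $L^2(dx)$, consider
$$
L=-\dv(Q\nabla)-Em_1,\qquad\mathcal R=2E(L+2E)^{-1},\qquad Z=\mathcal RL=2E(1-\mathcal R).
$$
We give $H^1$ the norm $(\|\nabla h\|^2+E\|h\|^2)^{1/2}$, and $H^{-1}$ the dual norm. The quadratic form of $L'=i[L,A]$ is the real part of
\begin{multline*}
\int2Q^{jk}\partial_j\tilde X^l\,\partial_lh\,\partial_k\bar h-(\tilde X\cdot\nabla Q^{jk})\partial_jh\,\partial_k\bar h\\
+Q^{jk}(\partial_j\dv\tilde X)h\,\partial_k\bar h+E(\tilde X\cdot\nabla m_1)|h|^2 .
\end{multline*}
The functions $Q$, $\nabla\tilde X$, $\lambda^{-1}\nabla^2\tilde X$, $\tilde X\cdot\nabla Q$ and $\tilde X\cdot\nabla m_1$ are bounded and satisfy (\ref{hol}). Moreover, for $|\sigma|\leq1$,
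$$
r^{-1}|\Psi_\sigma(x)-x|+|\nabla\Psi_\sigma-\Id|+\lambda^{-1}|\nabla J_\sigma|\lesssim|\sigma| .
$$
After a change of variables, it follows that $\sigma\mapsto L(\sigma)\in\mathcal L(H^1,H^{-1})$ is bounded in $C^{1+\gamma}([-1,1])$. Hence $|||Z|||\lesssim E$ and $Z'=\mathcal RL'\mathcal R$. The same formula shows that $L'\geq L+E/2$ when $\varepsilon_0$ is small. We apply this to $\mathcal Rw=w-Zw/2E$ and find
\begin{equation}\label{mourre}
\langle Z'w,w\rangle\geq\tfrac18E\|w\|^2-CE^{-1}\|Zw\|^2 .
\end{equation}

Let $\chi_1=m\chi'/r\geq0$. Since $L=m(P-E)$ near the support of $\chi$, we have $Lv=-2z+O(1)$ in $L^2$, where $z=\chi_1X\cdot\nabla u$. Commuting $L$ with the Lipschitz field $\chi_1X$ gives $\|Lz\|_{H^{-1}}\lesssim\lambda$. Thus $(1-\mathcal R)z=(L+2E)^{-1}Lz=O(1)$ in $L^2$. By (\ref{X}),
$$
Zv=-2iA(\chi_1u)+O(1),\qquad\|Zv\|\lesssim\lambda .
$$
The operator $\Theta=AF(A/\mu)$ is nonnegative, and it is a uniformly Lipschitz function of $A$. Let $\chi_2=\sqrt{\chi\chi_1}$. Lemma \ref{comm}(i), applied to $\chi$ and $\chi_2$, gives $\chi\Theta\chi_1=\chi_2\Theta\chi_2+O(1)$. Therefore
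$$
\langle i[Z,F(A/\mu)]v,v\rangle=2\,{\rm Im}\langle Zv,F(A/\mu)v\rangle=-4\,{\rm Re}\langle\chi\Theta\chi_1u,u\rangle+O(1)\leq C.
$$
For $w=\varphi(A/\mu)v$ we have $\|Zw\|\lesssim\lambda+\lambda^2/\mu$. So $E^{-1}\|Zw\|^2\lesssim\mu$ when $\mu\geq\lambda^{2/3}$. Now (\ref{mourre}) and Lemma \ref{comm}(ii) yield $\mathcal M\leq C+C\lambda^{-2\gamma/3}\mathcal M$, which proves (\ref{M}).
\end{proof}

\section{The outgoing parametrix}
In this section $G$ is small and $\Lambda$ is a large frequency. Let $\eta=\delta/20$, and let $\kappa\ll\eta$ be positive. We consider parameters $K$ and $\mu$ with
$$
\Lambda^{\kappa/4}\leq K\leq\Lambda^\kappa,\qquad\mu_0:=\Lambda^{2/3+\eta}\leq\mu\lesssim K\Lambda .
$$
Choose a dyadic $\ell$ with $\ell^2\sim\Lambda^{2\eta}/\mu$, and set
$$
H=-\dv(G_\ell\nabla),\quad\alpha=\frac\mu\Lambda,\quad\tau=\frac{K\mu}{\Lambda^2},\quad t_*=\min\Big(\ell^4,\frac{\ell^{1-\gamma}}{K\Lambda}\Big).
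$$
One checks that
\begin{equation}\label{par}
\ell^\delta\leq\Lambda^{-5\eta},\qquad\ell\leq\alpha,\qquad\Lambda\ell^2\gtrsim\Lambda^{2\eta}/K,\qquad\tau\leq t_*\ \text{ if }\mu=\mu_0 .
\end{equation}
We write $U\lessapprox V$ for $U\lesssim K^CV$, where the exponent $C$ may depend on the order of a derivative but not on $\kappa$. The symbol $\approx$ is used accordingly. Rays are the bicharacteristics of $p_\ell(x,\xi)=G_\ell(x)\xi\cdot\xi$.

\begin{proposition}\label{disp}
Fix $N$ and $\psi\in C_0^\infty(\R^d\setminus0)$. The following holds if $\kappa$ is small enough in terms of $d,\delta,N$.

(i) For $y\in\R^d$ and $0<t\leq t_*$, the function $e^{-itH}\psi(D/\Lambda)\delta_y$ is $O(t^{-d/2})$ in $L^\infty$, and $O(\Lambda^{-N})$ in $L^2(|x-y|\geq1/10)$.

(ii) Let $\beta$ be supported in $[\mu,2K\mu]$, with $|\beta^{(k)}|\lesssim\mu^{-k}$ for all $k$. For $1\leq|y|\leq K$, let
$$
k_y(x)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}\beta(G(y)y\cdot\xi)\psi(\xi/\Lambda)\,d\xi .
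$$
For $t_*\leq t\leq\tau$, the function $e^{-itH}k_y$ is $O(t^{-d/2})$ in $L^\infty$, and $O(\Lambda^{-N})$ in $L^2(|x|\leq3/4)$.
\end{proposition}

By elliptic regularity, the norm of $e^{-itH}$ on $H^k$ is $O(\Lambda^{C_k})$. It is therefore enough to construct sufficiently accurate approximate solutions.

\subsection{Short times}
The next lemma is a form of the usual wave packet argument (see e.g. \cite{KoT}). Put $\vartheta(t)=\Lambda t+(\Lambda t)^2\ell^{\delta-2}$ and $G_*=G_\ell(y)$.

\begin{lemma}\label{packet}
Assume $1\leq\nu^2t_1\lesssim1/\vartheta(t_1)$, $\nu\lesssim\Lambda/K$ and $\nu t_1\leq\ell^2$. Let $(x_t,\xi_t)$ be the ray from $(y,\xi_0)$, where $|\xi_0|\lesssim\Lambda$, and let $v_0$ be bounded in $\mathcal S$. For $0\leq t\leq t_1$, the image of $e^{i(x-y)\cdot\xi_0}v_0(\nu(x-y))$ under $e^{-itH}$ is
\begin{equation}\label{pk}
e^{itp_\ell(y,\xi_0)+i\xi_t\cdot(x-x_t)}\big(e^{-i\nu^2tG_*D\cdot D}v_t\big)(\nu(x-x_t))
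\end{equation}
up to $O(\Lambda^{-\infty})$ in every $H^k$, with $v_t$ bounded in $\mathcal S$.
\end{lemma}
\begin{proof}
The Weyl symbol of $H$ is
$$
G_*\xi\cdot\xi+(G_\ell(x)-G_*)\xi\cdot\xi+\tfrac14\partial_j\partial_kG_\ell^{jk}.
$$
Multiply the last two terms by smooth cutoffs to $|x-y|\lesssim\Lambda t_1$ and $|\xi|\lesssim\Lambda$, with large implicit constants, and call the results $p'$ and $p''$. By (\ref{Gl}),
\begin{equation}\label{pp}
(\nu t_1)^j\nu^k|\nabla_x^j\nabla_\xi^kp'|\lesssim\nu^2\vartheta(t_1),\qquad j+k\geq2 .
\end{equation}
This only uses $\nu\lesssim\Lambda$ and $\nu t_1\leq\ell^2$. The symbol $p''$ obeys the same bound for all $j,k$.

For the truncated operator, (\ref{pk}) is exact if $i\partial_tv_t=q_t^wv_t$. Here $q_t(z,\zeta)$ is obtained by subtracting from $p'+p''$ the first order Taylor polynomial of $p'$ at $(x_t,\xi_t)$, and evaluating at
$$
(x_t+z/\nu+2\nu tG_*\zeta,\ \xi_t+\nu\zeta).
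$$
It is real. Its gradient at $0$ and its derivatives of order at least two are $O(1/t_1)$. Commuting with $z$ and $D$, the Calder\'on--Vaillancourt theorem and Gronwall's lemma show that $v_t$ is bounded in $\mathcal S$. The cutoffs equal $1$ for $|z|+|\zeta|\leq cK$, so removing them costs $O(K^{-\infty})=O(\Lambda^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disp}(i)]
In the variable $x/\ell^2$, all derivatives of $G_\ell$ are bounded, and the semi-classical parameter is $1/(\Lambda\ell^2)\lesssim\Lambda^{-\eta}$. For $t\leq\Lambda^{-2+\eta}$ the rays travel a distance $\Lambda t\ll\ell^2$. The claim then follows from the usual short time WKB construction (\cite{BGT}, \cite[Proposition 5.1]{BT}).

For $\Lambda^{-2+\eta}\leq t\leq t_*$, split $\psi(\xi/\Lambda)$ smoothly along a lattice of mesh $\nu=t^{-1/2}$. Since $\vartheta(t)\lesssim1/K$, Lemma \ref{packet} applies with $t_1=t$. The piece centered at $\xi_0$ contributes $O(t^{-d/2}\langle(x-x_t)/\sqrt t\rangle^{-\infty})$. The linearized ray equations give $\partial x_t/\partial\xi_0=2t(G_*+O(\vartheta(t)))$ for $|\xi_0|\lesssim\Lambda$. So the centers $x_t$ are $c\sqrt t$-separated, and they lie within $O(\Lambda t)=o(1)$ of $y$. It remains to sum.
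\end{proof}

\subsection{Outgoing rays}
Let $\fa(x,\xi)=x\cdot G_\ell(x)\xi$. For $\zeta$ in the half space $\fa(y,\zeta)>0$, let $(x,\xi)(t,\zeta)$ be the ray from $(y,\zeta)$. Put $Y=\partial_\zeta x$ and $\Xi=\partial_\zeta\xi$. A dot denotes the derivative along the ray. The following lemma is the main geometric point.

\begin{lemma}\label{jacobi}
For all $t>0$ we have $|Y-2t\,\Id|\lesssim\varepsilon_0t$. In particular $\zeta\mapsto x(t,\zeta)$ is a diffeomorphism of the half space onto its image.
\end{lemma}
\begin{proof}
By homogeneity we may assume $|\zeta|=1$. We have $\frac d{dt}r^2=4\fa$ and $\dot\fa=2+O(\varepsilon_0)$. Thus $\fa$ increases and $r\sim|y|+t$. The quantity $\omega=\fa/(r|\xi|)$ satisfies
\begin{equation}\label{om}
t/r+{\rm d}_y(x)\lesssim\omega\lesssim1 .
\end{equation}
Indeed $\fa\gtrsim t$. For $t\leq|y|$ we have $|\theta-\theta(y)|\lesssim t/r$ and $s-s(y)\lesssim t\fa/r^2\lesssim\omega^2$, while $\omega\sim1$ for $t\geq|y|$.

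Let $h$ be an entry of $G_{\rm rem}$. By (\ref{rem}) and (\ref{om}), for unit vectors $v,v'\perp x$,
\begin{equation}\label{hb}
r|\nabla h|+r^2|\nabla^2h(v,v')|\lesssim\varepsilon\omega^\delta,\qquad r|v\cdot\nabla h|\lesssim\varepsilon\omega^{1+\delta}.
\end{equation}
Write the $j$-th coordinate vector as $c_j\dot x+v_j$, where $c_j=x_j/2\fa$. Then $v_j\perp x$, and
$$
|c_j|+|v_j|\lesssim\omega^{-1},\quad|\dot c_j|+|\dot v_j|\lesssim\omega^{-2}r^{-1},\quad x\cdot\dot v_j=-\dot x\cdot v_j=O(\omega^{-1}).
$$
Since $\nabla^2h(\dot x,\cdot)=\frac d{dt}\nabla h$, we have
\begin{multline}\label{key}
\partial_j\partial_kh=\frac d{dt}\big(c_j\partial_kh+c_kv_j\cdot\nabla h\big)\\
-\dot c_j\partial_kh-\dot c_kv_j\cdot\nabla h-c_k\dot v_j\cdot\nabla h+\nabla^2h(v_j,v_k).
\end{multline}
By (\ref{hb}), the bracket is $O(\varepsilon\omega^{\delta-1}/r)$ and each of the other terms is $O(\varepsilon\omega^{\delta-2}/r^2)$. The contribution of $G_{\rm reg}$ is harmless. Therefore
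$$
\nabla_x^2p_\ell=\dot B_1+B_2,\qquad|B_1|\lesssim\varepsilon\omega^{\delta-1}r^{-1},\qquad|B_2|\lesssim\varepsilon\omega^{\delta-2}r^{-2}.
$$
With $V=\Xi+B_1Y$, the term $\dot B_1$ drops out of the linearized equations. They become
\begin{equation}\label{lin}
\dot Y=2G_\ell V+E_1Y,\qquad\dot V=E_2V+E_3Y,\qquad Y(0)=0,\quad V(0)=\Id,
\end{equation}
where, with $E_0=\partial_x\partial_\xi p_\ell$,
$$
E_1=E_0-2G_\ell B_1,\quad E_2=2B_1G_\ell-{}^tE_0,\quad E_3={}^tE_0B_1+B_1E_1-B_2 .
$$
By (\ref{om}) and (\ref{dini}),
$$
\int_0^\infty\big(|E_1|+|E_2|+t|E_3|\big)dt\lesssim\int_0^\infty\varepsilon(r)\Big(\frac tr\Big)^{\delta-1}\frac{dt}r\lesssim\varepsilon_0 .
$$
Hence, if source terms $F_1,F_2$ are added to the two equations in (\ref{lin}), a solution with $Y(0)=0$ satisfies
\begin{equation}\label{stab}
\frac{|Y(t)|}t+|V(t)|\lesssim|V(0)|+\sup_{[0,t]}|F_1|+\int_0^t|F_2| .
\end{equation}
By homogeneity this holds for any $|\zeta|$. Inserting it in (\ref{lin}) gives $V=\Id+O(\varepsilon_0)$, and then $Y=2t\,\Id+O(\varepsilon_0t)$. Injectivity follows because the half space is convex.
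\end{proof}

For higher derivatives we can afford to lose powers of $K$. From now on, let
$$
M=\Lambda^{\eta/10},\qquad\nu=\mu/K^2,\qquad t_0=M^2/\nu^2 .
$$
For $\kappa$ small,
\begin{equation}\label{t0}
t_0\leq\min(t_*,\tau),\qquad K\nu t_0\leq\ell^2,\qquad\vartheta(t_0)\leq\Lambda^{-4\eta}.
\end{equation}
We restrict to $0\leq t\leq\tau$ and
\begin{equation}\label{dom}
|\zeta|\sim\Lambda,\qquad\mu/2<\fa(y,\zeta)<4K\mu .
\end{equation}
Then $r\approx1$, $\fa\approx\mu$ and $\omega\approx\alpha$. We use the coordinates $(\sigma,\zeta)$, where $\sigma=r^2-|y|^2\approx\mu t$. Their advantage is that $\partial_\zeta$ is tangent to the spheres. Put $\sigma_0=M^2/\mu$ and $\Gamma=\max(t,t_0)^{1/2}/M$. Then
\begin{equation}\label{ineq}
\sigma_0\leq\ell^2\leq\alpha^2,\qquad\mu\Gamma\geq1,\qquad t/\alpha\lessapprox\ell\,\Gamma,\qquad\Lambda^2t\lessapprox\mu .
\end{equation}
Let $w$ be a constant times a power of $t$. We write $f\in\cC(w)$ if
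$$
|\partial_\sigma^j\partial_\zeta^kf|\lessapprox w\,\sigma_0^{-j}\Gamma^k\qquad\text{for all }j,k\text{ and }t_0\leq t\leq\tau .
$$
We write $f\in\cC'(w)$ if, in addition, $\partial_\sigma f\in\cC(w/\mu t)$.

\begin{lemma}\label{symb}
We have $t,Y\in\cC'(t)$, $x,G_\ell(x)\in\cC'(1)$ and $\xi\in\cC(\Lambda)$. Moreover:

(i) $H$ maps $\cC'(w)$ into $\cC(w/M^2t)$;

(ii) if $w$ is constant, $\dot f\in\cC(w/t)$ and $f=0$ at $t=t_0$, then $f\in\cC'(w)$.
\end{lemma}
\begin{proof}
Say that a function $c(x,\xi)$ has {\it size} $w$ if
$$
|\partial_s^j\Omega^k\nabla_\xi^lc|\lessapprox w\,\ell^{-2j-k}\mu^{-l}
$$
along our rays. By (\ref{Gl}), (\ref{rem}), (\ref{om}) and $\ell\leq\alpha$, the functions $x$, $G_\ell$, $\nabla G_\ell$, $\nabla G_{\rm rem}$ and $\Omega^2G_{\rm rem}$ have size $1$. Likewise $\Omega G_{\rm rem}$ has size $\alpha$, $\xi$ has size $\Lambda$, and $\fa^{\pm1}$ has size $\mu^{\pm1}$. Express the tangential derivatives in (\ref{key}) through the fields $\Omega$. We find that $B_1,E_1,E_2$ have size $\Lambda/\alpha\approx1/\tau$, and that $B_2,E_3$ have size $1/\tau^2$.

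In the coordinates $(\sigma,\zeta)$,
\begin{equation}\label{der}
\begin{split}
\partial_\sigma(t,x,\xi)&=(4\fa)^{-1}(1,\dot x,\dot\xi),\\
\partial_\zeta(t,x,\xi)&=(0,Y,V-B_1Y)-2(x\cdot Y)\,\partial_\sigma(t,x,\xi).
\end{split}
\end{equation}
We claim that, for $k\geq1$ and $0<t\leq\tau$,
$$
\ell^{-1}|\partial_\zeta^kx|+\mu^{-1}|\partial_\zeta^k\xi|+t^{-1}|\partial_\zeta^kt|+t^{-1}|\partial_\zeta^kY|+|\partial_\zeta^kV|\lessapprox\Gamma^k .
$$
We argue by induction, starting from $|Y|/t+|V|\lesssim1$. The bounds of lower order, together with (\ref{der}) and (\ref{ineq}), give the claim for $t,x,\xi$ at order $k$. As $r$ does not depend on $\zeta$, a function $c$ of size $w$ then satisfies $|\partial_\zeta^kc|\lessapprox w\Gamma^k$. Divide (\ref{lin}) by $4\fa$ and differentiate $k$ times in $\zeta$. We see that $\partial_\zeta^k(Y,V)$ solves (\ref{lin}) with zero data, and with sources $|F_1|\lessapprox\Gamma^k$ and $|F_2|\lessapprox\Gamma^k/\tau$. Since $\Gamma$ is nondecreasing, (\ref{stab}) closes the induction.

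Next, let $t\geq t_0$. By (\ref{der}), (\ref{lin}) and (\ref{ineq}), the field $\sigma_0\partial_\sigma$ maps $s,x,\xi,t,Y,V$ to expressions which are respectively $\lessapprox\ell^2,\ell,\mu,t,t,1$. These expressions are built from $Y$, $V$ and functions of known size. Induction on the number of $\sigma$-derivatives now shows that functions of size $w$ lie in $\cC(w)$, that $t,Y\in\cC(t)$, and that $V\in\cC(1)$. The same equations give $\partial_\sigma t,\partial_\sigma Y\in\cC(1/\mu)$ and $\partial_\sigma x,\partial_\sigma G_\ell\in\cC(\Lambda/\mu)$. As $\Lambda t\lessapprox1$, the first assertion follows.

At fixed $t$ we have $\nabla_x=2x\,\partial_\sigma+{}^tY^{-1}\partial_\zeta$, and $Y^{-1}\in\cC'(1/t)$. When $H$ acts on $\cC'(w)$, the terms with two, one and no $\sigma$-derivative multiply the weight by
$$
\frac1{\mu t\sigma_0},\qquad\frac\Gamma{\mu t^2},\qquad\frac{\Gamma^2}{t^2}
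$$
respectively. Each of these is at most $1/M^2t$ for $t\geq t_0$, which proves (i).

For (ii), write $f=\int_{\sigma_*(\zeta)}^\sigma(4\fa)^{-1}\dot f\,d\sigma'$, where $t(\sigma_*(\zeta),\zeta)=t_0$. Implicit differentiation gives $|\partial_\zeta^k\sigma_*|\lessapprox\sigma_0\Gamma(t_0)^k$. Differentiating the integral proves the claim, since $\log(\tau/t_0)\lessapprox1$.
\end{proof}

\subsection{The WKB construction}
\begin{proof}[Proof of Proposition \ref{disp}(ii)]
By Lemma \ref{jacobi} we can define $\Phi$ by $\Phi(t,x(t,\zeta))=t\,p_\ell(y,\zeta)$. Then $\nabla\Phi=\xi$ and $\partial_t\Phi+p_\ell(x,\nabla\Phi)=0$. Let $J=\det Y\sim t^d$. Since $\dot J=2J\dv(G_\ell\nabla\Phi)$,
\begin{equation}\label{wkb}
(i\partial_t-H)(e^{i\Phi}J^{-1/2}f)=e^{i\Phi}\big(iJ^{-1/2}\dot f-H(J^{-1/2}f)\big).
\end{equation}
We first show that
\begin{equation}\label{match}
e^{-it_0H}k_y=e^{i\Phi}J^{-1/2}b_0(\zeta)+O(\Lambda^{-\infty}),\qquad|\nabla^kb_0|\lesssim\nu^{-k},
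\end{equation}
with $b_0$ supported in (\ref{dom}). No power of $K$ is lost here.

Split $\hat k_y$ smoothly along a lattice of mesh $\nu$, and consider the piece centered at $\xi_0$. By (\ref{t0}), Lemma \ref{packet} applies with $t_1=t_0$. Set $z=x-x_{t_0}$. By the formula for the free propagator, this piece equals $t_0^{-d/2}e^{i\Phi_0}U(z/\nu t_0)$ at time $t_0$, where $U$ is bounded in $\mathcal S$ and
$$
\Phi_0=t_0p_\ell(y,\xi_0)+\xi_{t_0}\cdot z+G_*^{-1}z\cdot z/4t_0 .
$$
Since $|y|\leq K$ and $K\Lambda|G-G_\ell|\ll\mu$, the ball $|\zeta-\xi_0|\leq cK\nu$ lies in (\ref{dom}) for a small $c$. Use the variables
$$
t/t_0,\qquad(x-x_t)/K\nu t_0,\qquad(\xi-\xi_t)/K\nu .
$$
By (\ref{pp}), with $K\nu$ in place of $\nu$, the rays from this ball follow a flow which is $O(\vartheta(t_0))$-close in every $C^k$ to that of $G_*\xi\cdot\xi$. So in these variables the map $\zeta\mapsto z$, its inverse and $t_0^{-d}J$ are bounded with all their derivatives. Moreover $\Phi-\Phi_0$ vanishes at $z=0$, and it is $O(\vartheta(t_0)K^2\nu^2t_0)=O(1)$ with all its derivatives. Cutting off to the ball costs $O(K^{-\infty})$. The piece therefore equals $e^{i\Phi}J^{-1/2}U_1((\zeta-\xi_0)/\nu)$, with $U_1$ bounded in $\mathcal S$. Summing over $\xi_0$ gives (\ref{match}).

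Extend $b_0$ as a constant along the rays, so that $b_0\in\cC'(1)$. Solve
$$
i\dot b_{k+1}=J^{1/2}H(J^{-1/2}b_k),\qquad b_{k+1}|_{t=t_0}=0 .
$$
By Lemma \ref{symb}, $b_k\in\cC'(M^{-2k})$, and the support in $\zeta$ does not grow. Let $w=e^{i\Phi}J^{-1/2}(b_0+\dots+b_n)$. By (\ref{wkb}),
$$
\|(i\partial_t-H)w\|_{H^d}\lesssim K^{C_n}\Lambda^{C}M^{-2n},
$$
with $C$ independent of $n$. We first choose $n$ large. We then choose $\kappa$ so small that the finitely many powers of $K$ in the estimates used are at most $M$. Then $e^{-itH}k_y-w=O(\Lambda^{-N})$ in $H^d$ for $t_0\leq t\leq\tau$, and $|w|\lesssim t^{-d/2}$. Finally, $w$ is supported in $r\geq|y|\geq1$.
\end{proof}

\section{Strichartz estimates in the exterior region}
We now prove Theorem \ref{thm1}. Fix an admissible pair with $q>2$. Fix $N$ large in terms of $d$, and $\kappa$ as in Proposition \ref{disp}. Let $\lambda$ be large and
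$$
K=\lambda^\kappa,\qquad4\leq R\leq\lambda^3,\qquad\Lambda=\lambda R,\qquad\mathcal A=\{R\leq|y|\leq KR\}.
$$
We apply Section 4 to $G^R(R\,\cdot)$ and scale back. The names $G_\ell$, $H$, $t_*$ and $\tau$ now refer to the original variables. In particular $\tau=K\mu/\lambda^2$.

We consider two kinds of cutoff. Either $\mu=\mu_0$ and $\beta=\varphi(\cdot/\mu_0)$, or $\mu_0\leq\mu\lesssim K\Lambda$ and
$$
\beta(z)=1_{z>0}\big(\varphi(z/K\mu)-\varphi(z/\mu)\big).
$$
Write $\beta(z)=\int\hat\beta(\sigma)e^{i\sigma z}d\sigma$, and define
$$
Bh(y)=1_{\mathcal A}(y)\int\hat\beta(\sigma)(Sh)(y+\sigma X(y))\,d\sigma .
$$
This operator has symbol $1_{\mathcal A}(y)\beta(X(y)\cdot\xi)\psi(\xi/\lambda)$, and the kernel of $B^*$ is the rescaled $k_y$. Set $W=(1+iA/K\mu)^{-1}$, and $S_0=\varphi(|D|/C\lambda)$ with $C$ large. Let $\phi_R=\phi(\cdot/R)$, where $\phi$ is smooth, vanishes for $r\leq2/3$ and equals $1$ for $r\geq3/4$.

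\begin{proposition}\label{block}
For all $h\in L^2$,
$$
\|Be^{itH}h\|_{L^p([0,\tau];L^q)}\lesssim\|WS_0\phi_Rh\|+\lambda^{-10}\|h\| .
$$
\end{proposition}
\begin{proof}
Let $B^\sharp$ be defined as $B$, with $z\beta(z)/K\mu$ in place of $\beta$. The first two steps apply to both operators.

{\bf Boundedness on $L^{q_1}$, $2\leq q_1<\infty$.} We have $|\hat\beta(\sigma)|\lesssim K\mu\langle\mu\sigma\rangle^{-k}$ for all $k$. By Bernstein's inequality, the range $|\sigma|\geq c$ is thus negligible. The operators $U_\sigma h=J_\sigma^{1/q_1}h\circ\Psi_\sigma$ form a group of isometries of $L^{q_1}$. By transference \cite{CW}, the norm of $\int\hat\beta(\sigma)U_\sigma d\sigma$ is at most that of $\beta$ as a Fourier multiplier on $L^{q_1}(\R)$. This is $O(1)$, because the total variation of $\beta$ is $O(1)$.

For $|\sigma|\leq c$, the maps $\Psi_\sigma(y)$ and $y+\sigma X(y)$ are close to the identity in Lipschitz norm. They differ by $O(\sigma^2|y|+|\sigma|/\lambda)$. Hence
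$$
\Big\|B-1_{\mathcal A}\int\hat\beta(\sigma)U_\sigma S\,d\sigma\Big\|_{L^{q_1}\to L^{q_1}}\lessapprox\Lambda/\mu^2\leq\Lambda^{-1/3},
$$
and $B$ is uniformly bounded on $L^{q_1}$.

{\bf The estimate without weight.} Fix $q_1\in\,]q,\infty[$. We claim that
$$
\|Be^{-itH}B^*\|_{L^{q_1'}\to L^{q_1}}\lesssim|t|^{-d(1/2-1/q_1)},\qquad0<|t|\leq\tau .
$$
For $0<t\leq t_*$, insert to the left of $B^*$ a frequency cutoff wider than $S$. Then use Proposition \ref{disp}(i), interpolated with the $L^2$ bound. By (\ref{par}), this covers all positive times for the first kind of $\beta$. For $t_*\leq t\leq\tau$, interpolate Proposition \ref{disp}(ii) with the $L^2$ bound for $e^{-itH}B^*$. Negative times follow by taking adjoints, as in \cite[Lemma 4.3]{BT}.

The abstract Keel--Tao theorem \cite[Theorem 10.1]{KT} says that this decay, together with uniform $L^2$ boundedness, implies the admissible estimates with $q<q_1$, endpoint included. Thus
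\begin{equation}\label{KT}
\|Be^{itH}h\|_{L^p([0,\tau];L^q)}\lesssim\|h\| .
\end{equation}

{\bf Inserting the weight.} By (\ref{X}), the commutator of $A$ with $\psi_1(D/\lambda)$, for any $\psi_1\in C_0^\infty(\R^d)$, has a kernel
\begin{equation}\label{SA}
O\big(\lambda^d\langle\lambda(x-x')\rangle^{-d-1}\big).
\end{equation}
Also $|\tilde X(y+\sigma X(y))-X(y)|\lesssim|\sigma||y|+\lambda^{-1}$. With Bernstein's inequality, this gives
$$
\|BA-K\mu B^\sharp\|_{L^2\to L^q}\lessapprox\lambda^{2/p}\Lambda/\mu .
$$
In $L^p([0,\tau])$ this error contributes $\lessapprox(\tau\lambda^2)^{1/p}\Lambda/\mu\lessapprox\Lambda\mu^{-1/2}\leq\mu\Lambda^{-3\eta/2}$. So $BAe^{itH}$ satisfies (\ref{KT}) with constant $O(K\mu)$.

Let $S_1=\varphi(|D|/2C\lambda)$, so that $S_1S_0=S_0$. We have
$$
e^{itH}AS_1=Ae^{itH}S_1+i\int_0^te^{i(t-t')H}[H,A]e^{it'H}S_1\,dt' .
$$
By (\ref{Gl}) and (\ref{par}), $r|\nabla G_\ell|\lesssim1$ and $r|\nabla^2G_\ell|\lesssim\lambda$. With (\ref{X}), this gives $\|[H,A]v\|\lesssim\|v\|_{H^2}+\lambda^2\|v\|$, and so $\|[H,A]e^{it'H}S_1\|\lesssim\lambda^2$. We now use (\ref{KT}), Minkowski's inequality, (\ref{SA}) and $\tau\lambda^2=K\mu$. They show that $Be^{itH}S_1(1+iA/K\mu)$ satisfies (\ref{KT}). Applied to $WS_0\phi_Rh$, this bounds $Be^{itH}S_0\phi_Rh$ as required.

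Two terms remain. The operator $Be^{itH}(1-\phi_R)$ is $O(\lambda^{-20})$ from $L^2$ to $L^q$, by the localization statements in Proposition \ref{disp}. The operator $Se^{itH}(1-S_0)$ is $O(\lambda^{-\infty})$, by the semi-classical functional calculus for $H$ in the variable $x/R\ell^2$ (see e.g. \cite[Section 2]{BT}). Since $\tau\leq\lambda^3$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u=e^{-itP}f$, with $f\in\cE_\lambda$ and $\|f\|=1$. By Lemma \ref{LP}(ii), it suffices to bound $u$ in $L^p([0,1];L^q(r\geq4))$.

On $r\geq\lambda^3$ we have $|\nabla G|\lesssim\lambda^{-3}$. Take a partition of unity by cubes of side $\lambda$, and freeze the coefficients on each cube. The localized solution satisfies a constant coefficient equation, with a source term $O(|u|+\lambda^{-1}|\nabla u|+\lambda^{-2}|\nabla^2u|)$ supported in the cube. The flat Strichartz estimates, summed in $\ell^2$, give the bound in this region.

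The rest is covered by $O(1/\kappa)$ annuli $\mathcal A$, and we fix one of them. Put
$$
n=\widetilde{m^{1/2}},\qquad\chi_R=\chi(2r/R),\qquad v=\chi_Rnu .
$$
By Lemma \ref{LP}(i) and the embedding $H^1\subset L^q$, we only have to estimate $1_{\mathcal A}Sv$. Taking $\mu\in\mu_0K^\N$, we write $1_{\mathcal A}S$ as a sum of $O(1/\kappa)$ operators. Each is an operator $B$, or its analogue with $\beta(-z)$ in place of $\beta(z)$. Replacing $u$ by $\overline{u(1-t)}$ exchanges the two types, so it is enough to estimate $Bv$.

Let $\mathcal F=(i\partial_t-H)v$, which is $O(\lambda^2)$ in $L^2$. On $r>R/2$,
$$
\mathcal F=n^{-1}\dv\big((n^2G_\ell-mG)\nabla u\big)+n^{-1}(n^2-m)Pu+\dv(G_\ell\nabla n)\,u .
$$
On the support of $\chi_R$, (\ref{hol}) gives $|n^2-m|+\lambda^{-2}|\nabla^2n|+\lambda^{-3}|\nabla^3n|\lesssim(\lambda r)^{-1-\gamma}$. Moreover $\ell^{2+\delta}+\Lambda^{-1-\gamma}\lesssim1/K\mu$ by (\ref{par}). Hence each of the coefficients
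$$
c=n^2G_\ell-mG,\qquad c=n^2-m,\qquad c=\lambda^{-2}\dv(G_\ell\nabla n)
$$
satisfies $|c|\lesssim1/K\mu$ and $r|\nabla c|\lesssim1$ there.

For any operator $Z$,
$$
\|WZW^{-1}\|\leq\|Z\|+\|[Z,A]\|/K\mu .
$$
This is $O(1/K\mu)$ for $Z=\chi_Rc$. It is $O(1)$ for $\phi_Rn^{\pm1}$ and $\lambda^{-1}\nabla(\phi_R/n)$. By (\ref{SA}), it is also $O(1)$ for $S_0$, $\lambda^{-1}\nabla S_0$ and $\lambda^{-1}\nabla S$. Finally, $\nabla u=\nabla S\chi u+O(1)$ in $L^2(r\geq1)$, by Lemma \ref{LP}(i). Together these facts give
$$
\|WS_0\phi_Rv\|+\tau\|WS_0\phi_R\mathcal F\|\lesssim\mathcal N(t):=\|W\chi u\|+\lambda^{-2}\|W\chi Pu\|+\lambda^{-1}.
$$
For $t_1-\tau\leq t\leq t_1$, write
$$
v(t)=e^{i(t_1-t)H}v(t_1)+i\int_t^{t_1}e^{i(t'-t)H}\mathcal F(t')\,dt' .
$$
Proposition \ref{block} and Minkowski's inequality yield
$$
\|Bv\|^2_{L^p([t_1-\tau,t_1];L^q)}\lesssim\mathcal N(t_1)^2+\tau^{-1}\int_{t_1-\tau}^{t_1}\mathcal N^2 .
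$$
If $\tau\geq1$ we are done, since $\mathcal N\lesssim1$. Otherwise we sum over $t_1$ in a grid of mesh $\tau$, using $p\geq2$, and average over the translates of the grid. We obtain
$$
\|Bv\|^2_{L^p([0,1];L^q)}\lesssim\frac{\lambda^2}{K\mu}\int_{-3}^3\mathcal N^2\lesssim1,
$$
by Proposition \ref{smooth} applied to $f$ and to $\lambda^{-2}Pf$.
\end{proof}

\section{Bounded regions and non trapping metrics}
Here $g$ is also smooth, and we prove Theorem \ref{thm2}. Let $u$ be as in the previous proof, and let $\phi\in C_0^\infty(\R^d)$ equal $1$ on a large ball. Define a metric $g'$ by
$$
G'=G-\chi(r/R')(G-\Id),
$$
with $R'$ so large that $g'=g$ near the support of $\phi$. Then $g'$ is smooth, it is flat outside a compact set, and
$$
(i\partial_t+\Delta_{g'})(\phi u)=-[P,\phi]u .
$$

At frequency $\nu$, the group $e^{it\Delta_{g'}}$ satisfies the Strichartz estimates without loss on intervals of length $1/\nu$ (\cite{BGT}, \cite[Proposition 5.2]{BT}). By Littlewood--Paley theory, if $|I|\leq1/\lambda$,
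$$
\|e^{it\Delta_{g'}}h\|_{L^p(I;L^q)}\lesssim\|h\|+\lambda^{-1}\|h\|_{H^1}.
$$
Duhamel's formula gives $\|\phi u\|_{L^p(I;L^q)}\lesssim1$. Adding $\lambda$ such intervals and using Lemma \ref{LP}(ii), we get (\ref{int}).

Suppose now that $g$ is non trapping. In $r\geq1$ we have $|G'-\Id|+r|\nabla G'|\lesssim\varepsilon_0$, so $r^2$ is uniformly convex along the unit speed geodesics of $g'$ there. A geodesic of $g'$ which does not escape must then eventually stay in $r\leq1$, where $g'=g$. Hence $g'$ is non trapping.

For such a metric, \cite[Theorem 1.13]{MMT} implies, for all admissible pairs,
$$
\|w\|_{L^pL^q}\lesssim\|w(0)\|+\|w\|_{L^2L^2}+\|(i\partial_t+\Delta_{g'})w\|_{L^2H^{-1/2}}
$$
on $[0,1]$, when $w$ is supported in a fixed compact set. Let $\phi_1\in C_0^\infty(r>1)$ equal $1$ near the support of $\nabla\phi$. By Lemma \ref{LP}(i) and the bound $\|S\phi_1A\|\lesssim\lambda$,
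$$
\|[P,\phi]u\|_{H^{-1/2}}\lesssim\lambda^{1/2}\|S\phi_1u\|+1\lesssim\lambda^{1/2}\|(1+iA/\lambda)^{-1}\chi u\|+1 .
$$
By Proposition \ref{smooth}, the right side is bounded in $L^2([0,1])$. Thus $\|\phi u\|_{L^pL^q}\lesssim1$. Lemma \ref{LP}(ii) and Theorem \ref{thm1} now give (\ref{str}). \qed

\section{Optimality of the exponents}
We end with the proof of Theorem \ref{thm3}. It rests on two classical focusing mechanisms: a stable closed geodesic, and a thin channel of positive curvature as in \cite{SS1,SmT}.

\begin{lemma}\label{low}
Let $g$ be smooth and satisfy (\ref{ell}). Suppose that a geodesic of length $L$ lies in $|x|>R$, and that its normal Jacobi equation, in a parallel orthonormal frame, is
$$
Y_k''+\omega_k^2Y_k=0,\qquad2\leq k\leq d,
$$
with constants $\omega_k>0$. If (\ref{ext}) holds with constant $C_0$ for an admissible pair with $q>2$, then
$$
C_0^p\gtrsim\prod_{k=2}^d(L\omega_k)^{1/d}.
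$$
The implicit constant depends only on $d$, $q$ and the ellipticity of $g$.
\end{lemma}
\begin{proof}
For arclength $\sigma\in[0,L]$, let $Q(\sigma)$ be the diagonal matrix with entries $L^{1/2}+i\sigma L^{-1/2}$ and $\omega_k^{-1/2}e^{i\omega_k\sigma}$. Its columns are complex Jacobi fields, and ${\rm Im}(\bar QQ')=\Id$. We use the propagation of Gaussian coherent states over bounded semi-classical times \cite{CR,Ra}, which is a local construction. It provides normalized data $f_h$ such that, in normal coordinates $z$ at the point of parameter $\sigma$,
$$
h^{d/4}\big|e^{ih\sigma\Delta_g/2}f_h\big|(h^{1/2}z)\longrightarrow\pi^{-d/4}|\det Q|^{-1/2}e^{-|Q^{-1}z|^2/2}
$$
in $L^2_{\rm loc}$ as $h\to0$. The $L^q$ norm of the limit is $c|\det Q|^{-2/dp}$. By (\ref{adm}) the powers of $h$ cancel, and Fatou's lemma gives
$$
C_0^p\gtrsim\int_0^L|\det Q|^{-2/d}d\sigma\gtrsim L^{1-1/d}\prod_{k=2}^d\omega_k^{1/d}.\qedhere
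$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $R_j=8^j$ and $w_j=2^{-j^2}$. The sums below run over large $j$.

If $a<1$, choose $k\in C_0^\infty(\R)$ with $k(z)=z+z^2$ near $0$, and set
$$
g=dr^2+\Theta(r)^2d\theta^2,\qquad\Theta(r)=r-\sum_jR_jw_j\,k\Big(\frac{r-R_j}{R_jw_j}\Big).
$$
This metric satisfies (\ref{ell}). Whatever $b$ is, the norms in (\ref{H}) are $O(w_j^{1-a})$ on the annuli near $R_j$, and zero on the others. We have $\Theta'(R_j)=0$ and $\Theta''(R_j)<0$. So the great circles of $r=R_j$ are closed geodesics, with $\omega_2^2=-\Theta''/\Theta$ and $\omega_k=1/\Theta$ for $k\geq3$. Take $R_j>R$ and let $L\to\infty$ in Lemma \ref{low}.

If $b<2$, write $x=(x_1,x')$. Choose $k_1\in C_0^\infty(]1/2,3[)$ equal to $1$ on $[1,2]$, and $k_2\in C_0^\infty(\R^{d-1})$ equal to $|z|^2$ near $0$. Set
$$
g=dx'^2+\Big(1-\sum_jj^2w_j^2\,k_1\Big(\frac{x_1}{R_j}\Big)k_2\Big(\frac{x'}{R_jw_j}\Big)\Big)dx_1^2 .
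$$
Again (\ref{ell}) holds. The field $x\cdot\nabla$ costs nothing on the $j$-th term, while a rotation costs $w_j^{-1}$. Whatever $a$ is, the norms in (\ref{H}) are thus $O(j^2w_j^{2-b})$ near $R_j$. The segment $R_j\leq x_1\leq2R_j$, $x'=0$, is a geodesic with $L=R_j$ and $\omega_k=j/R_j$. Lemma \ref{low} gives $C_0^p\gtrsim j^{(d-1)/d}$ for all large $j$, so (\ref{ext}) fails.
\end{proof}

\end{document}
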